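\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Catching a mouse on a tree: short proofs and better constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gruslys and M\'eroueh proved that $\lceil\frac12\log_2 n\rceil$ cats can catch an invisible mouse on every tree of order $n$, and that some trees require $(\frac14-o(1))\log_2 n$ cats. We give short, self-contained proofs of both statements. The upper bound follows from one sweeping strategy and a Pascal-type recurrence. The lower bound uses a ternary tree with a leaf attached to every vertex, and raises the constant $\frac14$ to $1/(2\log_2 3)>0.315$.
\end{abstract}

\section{Introduction}

An invisible mouse follows a walk $x_0,x_1,\dots$ in a finite graph $G$. It must move along an edge between any two consecutive rounds, and loses if it cannot. In round $t$, a team of $k$ cats occupies an arbitrary set $C_t$ of at most $k$ vertices. The mouse is \emph{caught} if $x_t\in C_t$ for some $t$. Let $h(G)$ be the least $k$ for which some sequence $(C_t)$ defeats every mouse, and let $g(n)$ be the maximum of $h(T)$ over all trees of order $n$. We write $|G|$ for the order of $G$.

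\paragraph{Known results.}
Britnell and Wildon \cite{BW} and Haslegrave \cite{H} characterised the graphs on which one cat wins. Abramovskaya, Fomin, Golovach and Pilipczuk \cite{AFGP} showed that $g(n)$ is $O(\log n)$ and $\Omega(\log n/\log\log n)$. Gruslys and M\'eroueh \cite{GM} then proved
\begin{equation}\label{eq:GM}
\left(\tfrac14-o(1)\right)\log_2 n\ \le\ g(n)\ \le\ \left\lceil\tfrac12\log_2 n\right\rceil .
\end{equation}
Later papers \cite{BM,BG,DFGN} refer to \cite{GM} for the bounds on trees. We know of no improvement or other proof of either inequality.

\paragraph{What is new.}
We give simpler proofs of both inequalities, in the following stronger forms.

\begin{theorem}\label{thm:upper}
If $k\ge1$ and $T$ is a tree of order at most $9\cdot4^{k-1}$, then $h(T)\le k$.
\end{theorem}

\begin{theorem}\label{thm:lower}
For every $n\ge3$ there is a tree $T$ of order $n$ with
\[
h(T)>\tfrac12\left(\log_3 n-\log_3\log_3 n-3\right).
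\]
\end{theorem}

Theorem~\ref{thm:upper} with $k=\lceil\frac12\log_2n\rceil$ gives the upper bound in \eqref{eq:GM}; the case $n=1$ is trivial. Theorem~\ref{thm:lower} gives the lower bound, since $\frac12\log_3n>0.315\log_2n$.

The upper bound in \cite{GM} is proved by removing two levels of centroids and splitting into cases according to their number and colours. The hardest case needs an eight-stage strategy. We instead count the cats used in even and in odd rounds separately. A single sweep along a path then suffices, and the case analysis disappears.

The lower bound in \cite{GM} uses subdivided binary trees. It needs a comparison of two digit statistics, an induction on the boundary, and a component-by-component analysis of the cats on subdividing vertices. We attach leaves instead of subdividing edges, which reduces the game to one set inclusion. The boundary estimate then comes from one telescoping sum.

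\paragraph{Borrowed ideas.}
The reduction to a mouse of known parity is from \cite{AFGP,GM}. The observation that a guard is then needed only in every second round is from \cite{GM}. Our sweep extends the one-cat strategy of \cite{BW,H}, and the three-branch argument for \eqref{eq:three} goes back to Parsons \cite{P}. Bounding the number of possible positions by isoperimetry is standard \cite{BL,BG,GM}, and \cite{GM} also writes the size of a set as a signed sum of subtree sizes. The vertex-isoperimetric peak of the complete ternary tree was determined up to an additive constant by Bonato, Mandic, Marbach and Ritchie \cite{BMMR}, using three kinds of compression. Lemma~\ref{lem:iso} gives a direct proof of the estimate we need. No cited result is used in the proofs of the two theorems.

\section{The upper bound}

In this section every tree comes with a proper colouring of its vertices as \emph{even} and \emph{odd}, and subtrees inherit it. A walk is \emph{in phase} if $x_t$ has the parity of $t$ for every $t$. A tree is \emph{$(a,b)$-clearable} if some finite sequence $C_0,\dots,C_\ell$, using at most $a$ cats in even rounds and at most $b$ in odd rounds, catches every in-phase walk $x_0,\dots,x_\ell$. Such a strategy works equally well when started in any even round.

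If $T$ is $(k,k)$-clearable, then $h(T)\le k$. Indeed, run the strategy twice, starting once in an even round and once in an odd round. The mouse is on an even vertex at the start of one of these runs, and that run catches it.

Let $f(a,b)$ be the least order of a coloured tree that is not $(a,b)$-clearable, or $\infty$ if there is none. The function $f$ is nondecreasing in each variable. Exchanging the colours and delaying a strategy by one round shows that $f(a,b)=f(b,a)$. Also $f(0,1)\ge3$: a tree of order at most two has at most one odd vertex, which one cat can occupy in round $1$.

If $P$ is a nonempty path in a tree $T$, each component of $T-P$ is adjacent to exactly one vertex of $P$. We say that it \emph{hangs} from that vertex.

\begin{lemma}\label{lem:sweep}
Let $a,b\ge1$ and let $P=v_1\dots v_m$ be a path in $T$, where $m\ge1$. Suppose that every component hanging from an even vertex is $(a-1,b)$-clearable, and every component hanging from an odd vertex is $(a,b-1)$-clearable. Then $T$ is $(a,b)$-clearable.
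\end{lemma}

\begin{proof}
Play in stages $1,\dots,m$. During stage $i$, one cat occupies $v_i$ in every round of the same parity as $v_i$. The remaining cats run the strategies for the components hanging from $v_i$, one after another, each starting in an even round. By letting them idle where necessary, we make stage $i$ begin and end with a round of the parity of $v_i$. Since $v_i$ and $v_{i+1}$ have opposite parities, we can start stage $i+1$ in the round immediately after stage $i$ ends.

Suppose an in-phase mouse is not caught. It is never at $v_i$ during stage $i$, nor, by parity, in the following round. So throughout this time it stays in one component of $T-v_i$. This component is not a hanging one, since the mouse would be caught there. Hence it contains $v_{i-1}$ or $v_{i+1}$.

If it contains $v_{i+1}$, the mouse begins stage $i+1$ on the $v_{i+1}$ side of the edge $v_iv_{i+1}$, so its component in stage $i+1$ does not contain $v_i$. There is no vertex $v_0$, so by induction the component in stage $i$ contains $v_{i+1}$ for every $i$. For $i=m$ this is impossible.
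\end{proof}

\begin{lemma}\label{lem:rec}
For all $a,b,k\ge1$,
\begin{align}
f(a,b)&\ge f(a-1,b)+f(a,b-1),\label{eq:pascal}\\
f(k,k)&\ge 3f(k-1,k)+1.\label{eq:three}
\end{align}
\end{lemma}

\begin{proof}
Suppose $T$ is not $(a,b)$-clearable. Apply Lemma~\ref{lem:sweep} to the path consisting of a single vertex $v$. It shows that some component of $T-v$ has order at least $f(a-1,b)$ if $v$ is even, and at least $f(a,b-1)$ if $v$ is odd. Let each $v$ choose the edge joining it to such a component. A tree has more vertices than edges, so some edge is chosen by both its ends. Adding the orders of the two sides of this edge gives \eqref{eq:pascal}.

Now suppose $T$ is not $(k,k)$-clearable. Call a subtree \emph{large} if its order is at least $f(k-1,k)=f(k,k-1)$. Choose a nonempty path $P=v_1\dots v_m$ that minimises the total order of the large components of $T-P$. By Lemma~\ref{lem:sweep} there is a large component $K$, joined to $P$ by an edge $wv_i$ with $w\in K$. Let $L$ and $R$ be the components of $T-v_i$ containing $v_{i-1}$ and $v_{i+1}$ respectively, taken to be empty if that vertex does not exist.

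If $L$ were not large, the path $wv_iv_{i+1}\dots v_m$ would be a better choice than $P$: the only new components are $L$ and the components of $K-w$, and $w$ is no longer counted. So $L$ is large, and by symmetry so is $R$. Since $K$, $L$, $R$ and $\{v_i\}$ are disjoint, \eqref{eq:three} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Lemma~\ref{lem:rec} and monotonicity, for $k\ge1$,
\[
f(k,k+1)\ \ge\ f(k-1,k+1)+f(k,k)\ \ge\ 4f(k-1,k).
\]
As $f(0,1)\ge3$, we get $f(k-1,k)\ge3\cdot4^{k-1}$. Then \eqref{eq:three} gives $f(k,k)>9\cdot4^{k-1}$.
\end{proof}

\begin{remark}
The same recurrences show that the constant $\frac12$ in \eqref{eq:GM} is not sharp either. Put $p_k=f(k-1,k)$ and $q_k=f(k-1,k+1)$. Lemma~\ref{lem:rec} and monotonicity give $p_{k+1}\ge3p_k+q_k$ and $q_{k+1}\ge p_{k+1}+q_k$. Since $4.3+1.3>4.3\cdot1.3$, induction yields $p_k\ge4.3^{k-1}$ and $q_k\ge1.3\cdot4.3^{k-1}$. Hence $g(n)\le\lceil\log_{4.3}n\rceil+1\le0.476\log_2n+2$.
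\end{remark}

\section{The lower bound}

For a set $X$ of vertices of a graph $G$, let $\partial X$ be the set of vertices of $G$ outside $X$ that have a neighbour in $X$. Let $G^+$ be obtained from $G$ by attaching a new leaf $v'$ to every vertex $v$. The leaves allow the mouse to wait.

\begin{lemma}\label{lem:leaf}
Let $c\ge0$ and $1\le N\le|G|$ be integers. If $|\partial X|\ge2c$ for every set $X$ of $N$ vertices of $G$, then $h(G^+)>c$.
\end{lemma}

\begin{proof}
Fix a strategy $(C_t)$ for $c$ cats on $G^+$. A winning strategy still wins when delayed by a round, so we may assume $C_0=\emptyset$. Let $D_t$ be the set of $v\in V(G)$ such that $C_t$ meets $\{v,v'\}$. Let $A_t$ be the set of $v\in V(G)$ such that some uncaught walk $x_0,\dots,x_t$ ends in $\{v,v'\}$. Thus $|D_t|\le c$ and $A_0=V(G)$. We claim that
\begin{equation}\label{eq:spread}
A_{t+1}\ \supseteq\ (A_t\cup\partial A_t)\setminus(D_t\cup D_{t+1}).
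\end{equation}
Let $v$ belong to the right-hand side. If $v\in A_t$, extend the corresponding walk along the edge $vv'$. Otherwise $t\ge1$, and some uncaught walk $x_0,\dots,x_t$ ends at $u$ or $u'$, where $u$ is a neighbour of $v$ in $G$. If $x_t=u$, append $v$. If $x_t=u'$, then $x_{t-1}=u$, and we take the walk $x_0,\dots,x_{t-1},v,v'$. Each of these walks is uncaught because $v\notin D_t\cup D_{t+1}$. This proves \eqref{eq:spread}.

If $A_t$ contains a set $X$ of $N$ vertices, then \eqref{eq:spread} gives $|A_{t+1}|\ge|X|+|\partial X|-2c\ge N$. So no $A_t$ is empty, and there are arbitrarily long uncaught walks. As the graph is finite, there is an infinite one.
\end{proof}

Let $B$ be the complete ternary tree of height $d$, with leaves at height $0$. Let $B_v$ be the subtree formed by $v$ and its descendants. If $v$ has height $j$, then $2|B_v|=3^{j+1}-1$.

\begin{lemma}\label{lem:iso}
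If $X\subseteq V(B)$ and $|X|=\lceil|B|/2\rceil$, then $|\partial X|\ge d-\log_3(2d+1)$.
\end{lemma}

\begin{proof}
Put $m=|\partial X|$. Write $r$ for the root, $p(v)$ for the parent of $v$, and $\mathbf 1_X$ for the indicator function of $X$. Telescoping $\mathbf 1_X$ along the path from the root to each vertex, and summing over all vertices, gives
\[
|X|=\mathbf 1_X(r)\,|B|+\sum_{v\ne r}\bigl(\mathbf 1_X(v)-\mathbf 1_X(p(v))\bigr)|B_v|.
\]
Multiply by $4$. The left-hand side becomes $3^{d+1}\pm1$, and the root term becomes $0$ or $2\cdot3^{d+1}-2$. The nonzero terms of the sum correspond to the edges between $X$ and $\partial X$. Group them by their end in $\partial X$. A vertex of $\partial X$ at height $j$, with $\alpha\in\{0,1,2,3\}$ children and $\beta\in\{0,1\}$ parents in $X$, contributes
\[
2\alpha(3^j-1)-2\beta(3^{j+1}-1)=2(\alpha-3\beta)\,3^j-2(\alpha-\beta).
\]
Both $2(\alpha-3\beta)$ and $2(\alpha-\beta)$ are even and at most $6$ in absolute value. List the heights of the vertices of $\partial X$ as $j_1\le\dots\le j_m\le d$, and collect the constant terms into $s_0$. We obtain
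\begin{equation}\label{eq:digits}
\pm3^{d+1}=s_0+c_13^{j_1}+\dots+c_m3^{j_m},
\end{equation}
where $s_0$ is odd with $|s_0|\le6m+3$, and each $c_i$ is even with $|c_i|\le6$.

Consider the partial sums $s_i=s_0+c_13^{j_1}+\dots+c_i3^{j_i}$. They are odd, hence nonzero. By \eqref{eq:digits}, $3^{j_i}$ divides $s_{i-1}$. So if $|s_{i-1}|<3^\ell$ for an integer $\ell$, then $j_i\le\ell-1$, and
\[
|s_i|<3^\ell+6\cdot3^{\ell-1}=3^{\ell+1}.
\]
Thus $\lfloor\log_3|s_i|\rfloor$ increases by at most one at each step. Since $|s_m|=3^{d+1}$, we get $d+1\le\log_3(6m+3)+m$, that is, $m\ge d-\log_3(2m+1)$. This proves the lemma if $m\le d$, and if $m>d$ there is nothing to prove.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $d=\lfloor\log_3n\rfloor-1$, so that $|B^+|=3^{d+1}-1<n$. Let $T$ be any tree of order $n$ containing $B^+$. The mouse may stay inside $B^+$, so $h(T)\ge h(B^+)$. By Lemma~\ref{lem:iso}, we may apply Lemma~\ref{lem:leaf} to $B$ with $N=\lceil|B|/2\rceil$ and $c=\lfloor\frac12(d-\log_3(2d+1))\rfloor$. Hence
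\[
h(T)\ \ge\ c+1\ >\ \tfrac12\bigl(d-\log_3(2d+1)\bigr)\ >\ \tfrac12\bigl(\log_3n-\log_3\log_3n-3\bigr),
\]
where the last step uses $d>\log_3n-2$ and $2d+1<3\log_3n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFGP} T.~V. Abramovskaya, F.~V. Fomin, P.~A. Golovach and M.~Pilipczuk, How to hunt an invisible rabbit on a graph, \emph{European J. Combin.} 52 (2016), 12--26; arXiv:1502.05614.

\bibitem{BM} W.~Ben-Ameur and A.~Maddaloni, PSPACE-completeness of the Hunters and Rabbit game, arXiv:2610.18537 (2026).

\bibitem{BL} A.~Bernshteyn and E.~Lee, Searching for an intruder on graphs and their subdivisions, arXiv:2104.01739 (2021).

\bibitem{BG} J.~Bolkema and C.~Groothuis, Hunting rabbits on the hypercube, arXiv:1701.08726 (2017).

\bibitem{BMMR} A.~Bonato, L.~Mandic, T.~G. Marbach and M.~Ritchie, The isoperimetric peak of complete trees, arXiv:2406.12989 (2024).

\bibitem{BW} J.~R. Britnell and M.~Wildon, Finding a princess in a palace: a pursuit--evasion problem, \emph{Electron. J. Combin.} 20 (2013); arXiv:1204.5490.

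\bibitem{DFGN} T.~Dissaux, F.~Fioravantes, H.~Gahlawat and N.~Nisse, Further results on the Hunters and Rabbit game through monotonicity, arXiv:2309.16533 (2023).

\bibitem{GM} V.~Gruslys and A.~M\'eroueh, Catching a mouse on a tree, arXiv:1502.06591 (2015).

\bibitem{H} J.~Haslegrave, An evasion game on a graph, \emph{Discrete Math.} 314 (2014), 1--5.

\bibitem{P} T.~D. Parsons, Pursuit-evasion in a graph, in \emph{Theory and Applications of Graphs}, Lecture Notes in Math. 642, Springer, 1978, 426--441.

\end{thebibliography}

\end{document}
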